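\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\gon}{\mathrm{gon}}

\begin{document}

\title{A Sharp Quantitative Curve Selection Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a semi-algebraic set described by $s$ polynomials of degree at most $d$ in $k$ variables, and let $x\in\bar S$. We construct a path from $x$ into $S$ which has a description of degree $(N,N)$ and lies on an algebraic curve of degree at most $N$, where $N\le(2d-1)^{k-1}$. The bounds of Basu and Roy were $(O(d)^{3k+3},O(d)^k)$ and $O(d)^{4k+3}$. The cost of computing a description is unchanged. We also prove that the exponent $k-1$ and the constant $2$ are optimal: in the worst case, each of the three degrees is $((2+o(1))d)^{k-1}$ as $k$ and $d$ tend to infinity.
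\end{abstract}

\maketitle

\section{Introduction and statement}

Let $\R$ be a real closed field. This paper concerns the following classical result (see \cite{Loj,Mil}).

\begin{theorem}[Curve Selection Lemma]
If $x$ lies in the closure of a semi-algebraic set $S\subset\R^k$, then for some $t_0>0$ there is a continuous semi-algebraic map $\varphi:[0,t_0)\to\R^k$ with $\varphi(0)=x$ and $\varphi(t)\in S$ for all $t>0$.
\end{theorem}

We call such a $\varphi$ a \emph{path from $x$ into $S$}, and ask how simple it can be when $S$ is described by polynomials of degree at most $d$. Jelonek and Kurdyka \cite{JK} found, for certain smooth sets, a path lying on a curve of degree $d^{O(k^2)}$. Basu and Roy \cite{BR} treated all semi-algebraic sets. Their path has a description of degree $(O(d)^{3k+3},O(d)^k)$ and lies on a curve of degree $O(d)^{4k+3}$. We know of no better general bounds in the literature. In the other direction, $S$ may be a half-branch of a complete intersection curve of degree $d^{k-1}$, and one might expect this B\'ezout number to be the truth. We show that the truth is $((2+o(1))d)^{k-1}$.

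Here is the idea of the upper bound. Let $\R\la\eps\ra$ be the real closed field of algebraic Puiseux series in $\eps$. Its elements are germs of semi-algebraic functions, so a path is a point with coordinates in $\R\la\eps\ra$ \cite[Chapter 3]{BPR}. In \cite{BR}, strict inequalities are satisfied with an infinitesimal margin, which is afterwards replaced by a rational function of $\eps$ of large degree. We maximize the margin instead. The equations of a maximum no longer involve the margin, so nothing has to be substituted. We also use the boundary of a small cube in place of a small sphere, which removes one variable.

For the lower bound we construct a real algebraic set which is locally a curve, although its complex points form a variety of large dimension. The curve is the locus where a sum of many functions reaches a local minimum. We arrange that monodromy permutes the summands, and this makes the degree of the curve large.

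We use the terminology of \cite{BR}. Throughout, $k\ge2$, $d\ge2$, and $\D\subset\R$ is an ordered domain.

\begin{definition}
For a finite set $\mathcal P\subset\D[X_1,\dots,X_k]$, a \emph{sign condition} is an element of $\{-1,0,1\}^{\mathcal P}$. Its \emph{realization} is the set of points where the polynomials have these signs. A \emph{$\mathcal P$-semi-algebraic set} is a union of realizations, specified by a Boolean formula.
\end{definition}

\begin{definition}
A \emph{real univariate representation} $\xi$ of degree $d'$ consists of a monic polynomial $f_\xi\in\D[A]$ of degree $d'$, the Thom encoding of a root $a_\xi\in\R$ (the signs of the derivatives of $f_\xi$ at this root), and polynomials $g_{\xi,0},\dots,g_{\xi,k}\in\D[A]$ of degree less than $d'$, with $g_{\xi,0}(a_\xi)\neq0$. The associated point has coordinates $g_{\xi,i}(a_\xi)/g_{\xi,0}(a_\xi)$.

We write $\K$ for the fraction field of $\D[a_\xi]$. Its elements are stored as pairs of residues modulo $f_\xi$, so an arithmetic operation or a sign test in $\K$ costs $d'^{O(1)}$ operations in $\D$.
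\end{definition}

\begin{definition}
A \emph{description} of a path $\varphi$ starting at the point associated to $\xi$ consists of polynomials $f,g_0,\dots,g_k\in\D[a_\xi][T,U]$, with $f\neq0$, and a Thom encoding which selects a root $u(t)$ of $f(t,U)$ for $0<t<t_0$, such that
\[
\varphi(t)=\left(\frac{g_1(t,u(t))}{g_0(t,u(t))},\dots,\frac{g_k(t,u(t))}{g_0(t,u(t))}\right).
\]
Its \emph{degree} is the pair $(d_T,d_U)$ of the largest degrees of these polynomials in $T$ and in $U$. Its \emph{total degree} is their largest total degree.
\end{definition}

Put
\[
N=N(k,d)=\max_{0\le m\le k-1}\binom{k-1}{m}d^m(d-1)^{k-1-m}\ \le\ (2d-1)^{k-1}.
\]
Our main result improves \cite[Theorem 2]{BR}.

\begin{theorem}[Sharp Quantitative Curve Selection Lemma]\label{main}
Let $\mathcal P\subset\D[X_1,\dots,X_k]$ consist of $s$ polynomials of degree at most $d$, let $S$ be $\mathcal P$-semi-algebraic, and let $x\in\bar S$ be associated to $\xi$ of degree $d'$. There is a path from $x$ into $S$ with a description of total degree at most $N$, hence of degree at most $(N,N)$. Such a description can be computed with $d'^{O(1)}s^kd^{O(k)}$ arithmetic operations in $\D$.
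\end{theorem}

As in \cite{BR}, evaluating the Boolean formula on a vector of signs is not counted. The path can also be chosen on a curve of degree at most $N$ (Theorem~\ref{zariski}).

The construction reaches every local component of every sign condition. By a \emph{face} we mean one of the $2k$ closed facets of the cube $\|X-x\|_\infty\le\eps$ in $\R\la\eps\ra^k$. The next result is the analogue of \cite[Theorem 3]{BR}, with the cube in place of the sphere. We do not estimate bitsizes.

\begin{theorem}[Little paths of small degree]\label{little}
Let $\mathcal P$ be as above and let $x\in\R^k$ be associated to $\xi$ of degree $d'$. With $d'^{O(1)}s^{k+1}d^{O(k)}$ operations in $\D$ one can compute descriptions of total degree at most $N$ of finitely many paths $\varphi$ starting at $x$, with the following property. On each face, every semi-algebraically connected component of the realization of every sign condition contains one of the points $\varphi(\eps)$.
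\end{theorem}

Neither entry of the pair $(N,N)$ can be lowered substantially, however large the other is allowed to be.

\begin{theorem}[Optimality]\label{lower}
Let $\D=\R=\RR$ and $0<\eta<1$. In each of the cases below there are a set $S\subset\RR^k$, described by polynomials of degree at most $d$, and a point $x\in\bar S\setminus S$ with the following property. For every path from $x$ into $S$ and every description of it, the numbers $d_T$, $d_U$ and the degree of the Zariski closure of the image are all at least $N_0$.
\begin{enumerate}[(a)]
\item $N_0=\frac12d^{k-1}$, for all $k$ and $d$.
\item $N_0=((2-\eta)d)^{k-1}$, whenever $\min(k,d)\ge k_0(\eta)$.
\item $N_0=(2d-4-\eta)^{k-1}$, whenever $d\ge4$ and $k\ge k_1(d,\eta)$.
\end{enumerate}
\end{theorem}

The substance is in (b) and (c); part (a) also follows from Lazarsfeld's bound for the gonality of complete intersections \cite{Laz}. We do not determine the worst case exactly. For example, for fixed $d$ the base of the exponential is only located between $2d-4$ and $2d-1$.

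The numbers in the definition of $N$ are the algebraic degrees of generic optimization problems, computed by Nie and Ranestad \cite{NR}. Jeronimo, Perrucci and Tsigaridas \cite{JPT} showed that they bound the degree of a minimum on a compact component of any basic closed set. Their deformation, which goes back to \cite[Chapter 13]{BPR}, is the model for ours; see also \cite[Theorem 23]{HKLMT} for isolated real solutions. The sharpness results of \cite{NR} do not give Theorem~\ref{lower}: to cut out an optimizer one needs the optimal value, which generically has large degree itself.

\section{Proving Theorems \ref{main} and \ref{little}}

We treat one face at a time. We deform the constraints, locate a point of the deformed set on a critical locus, bound the degree of this locus, and pass to the limit.

A translation only replaces $g_i$ by $g_i+x_ig_0$, and denominators can be cleared at the end. So we assume that $x=0$ and work over $\K$. After permuting the coordinates and changing a sign, we write them as $(T,Y_1,\dots,Y_n)$ with $n=k-1$, and the face is given by $T=\eps$, $\|Y\|_\infty\le\eps$.

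\begin{notation}
List the $4s+2n$ constraints
\[
P>0,\quad -P>0,\quad P\ge0,\quad -P\ge0\quad(P\in\mathcal P),\qquad T\pm Y_j\ge0\quad(1\le j\le n),
\]
and let $Q_i$ be the left side of the $i$-th one, $i\ge1$. The realization of a sign condition $\sigma$ on the face is a set $S_\sigma\subset\R\la\eps\ra^n$, defined at $T=\eps$ by a sublist $J_\sigma$ which includes the last $2n$ constraints. Put $H_i=1+\sum_{j=1}^ni^jY_j^d$ and
\[
G_i=\begin{cases}
(1-\zeta)Q_i+\zeta H_i&\text{if the $i$-th constraint is weak},\\
\zeta\big((1-\zeta)Q_i+\zeta H_i\big)&\text{if it is strict}.
\end{cases}
\]
We use successive infinitesimals $\eps\gg\delta\gg\zeta>0$. On the elements of $\R\la\eps,\delta,\zeta\ra$, or of its algebraic closure, which are bounded over $\R\la\eps,\delta\ra$, the map $\lim_\zeta$ sets $\zeta=0$. Define
\[
E_\sigma=\{y\in\R\la\eps,\delta,\zeta\ra^n\mid \|y\|_\infty\le2\eps,\ G_i(\eps,y)\ge\delta\zeta\text{ for all }i\in J_\sigma\}.
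\]
For $y\in E_\sigma$, let $I(y)$ be the set of $i\in J_\sigma$ for which $G_i(\eps,y)$ is smallest.
\end{notation}

\begin{notation}
For a set of indices $I=\{i_0,\dots,i_m\}$ with $0\le m\le n$, let $\Cr_I\subset\K[\zeta][T,Y]$ consist of the $m$ differences $G_{i_l}-G_{i_0}$ and the minors of order $m+1$ of $(\partial G_i/\partial Y_j)_{i\in I,\,1\le j\le n}$. There are no minors if $m=n$. Note that $\delta$ does not occur in $\Cr_I$.
\end{notation}

\begin{proposition}\label{crit}
\begin{enumerate}[(a)]
\item $S_\sigma\subset E_\sigma$ and $\lim_\zeta E_\sigma\subset\Ext(S_\sigma,\R\la\eps,\delta\ra)$.
\item Let $E$ be a non-empty union of semi-algebraically connected components of $E_\sigma$, and let $I^*$ be maximal for inclusion among the sets $I(y)$, $y\in E$. Let $I$ be a subset of $I^*$ with $\min(|I^*|,n+1)$ elements. Then $\Cr_I(\eps,Y)$ has a zero in $E$.
\end{enumerate}
\end{proposition}

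\begin{proof}
(a) We have $\frac12\le H_i\le2$ when $\|Y\|_\infty\le2\eps$. At a point of $S_\sigma$, a weak constraint therefore gives $G_i\ge\zeta/2$. For a strict constraint, the value of $Q_i$ is a positive element of $\R\la\eps\ra$, so $(1-\zeta)Q_i>\delta$. In both cases $G_i\ge\delta\zeta$. Conversely, in the limit the inequality $G_i\ge\delta\zeta$ gives $Q_i\ge0$ for a weak constraint and $Q_i\ge\delta$ for a strict one. In particular $\|y\|_\infty<2\eps$ on $E_\sigma$.

(b) This is clear if $|I|=n+1$. Otherwise $I=I^*$. The set $E'=\{y\in E\mid I\subset I(y)\}$ is non-empty, closed and bounded, so $G_{i_0}$ has a maximum on it, say at $y$. By maximality, $I(y)=I$. Suppose that the gradients of the $G_i$, $i\in I$, are independent at $y$. By the implicit function theorem there are points $y'$ arbitrarily close to $y$ where these $G_i$ have a common value larger than at $y$. The other $G_i$, $i\in J_\sigma$, are larger still, by continuity. Since $\|y\|_\infty<2\eps$ and $E$ is open in $E_\sigma$, we get $y'\in E'$, a contradiction.
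\end{proof}

\begin{proposition}\label{free}
The ring $\K(\zeta)[T,Y]/(\Cr_I)$ is a free $\K(\zeta)[T]$-module. It has a basis $\mathcal B$ of at most $N$ monomials in $Y$, each of degree at most $2nd$. For $b,b'\in\mathcal B$, the coefficient of $b'$ in $Y_jb$ has degree at most $\deg b+1-\deg b'$ in $T$.
\end{proposition}

\begin{proof}
First put $\zeta=1$, so that $G_i=H_i$, and write $Z_j=Y_j^d$. By Descartes' rule, every minor of the matrix $(i^j)_{i\ge1,j\ge0}$ is non-zero. Hence $\Cr_I$ becomes a set of generators of a homogeneous ideal $\mathfrak a\subset\QQ[Y]$, consisting of
\begin{itemize}
\item $m$ linear forms in $Z$, whose matrix has all its minors of order $m$ non-zero;
\item non-zero multiples of the monomials $\prod_{j\in J}Y_j^{d-1}$, for all $J$ with $|J|=m+1$.
\end{itemize}
Modulo the linear forms, $\QQ[Z]$ is a polynomial ring in $p=n-m$ variables, whose linear forms are spanned by any $p$ of the $Z_j$.

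Write $\QQ[Y]=\bigoplus_aY^a\QQ[Z]$, with $a\in\{0,\dots,d-1\}^n$. Fix $a$, let $\nu$ be the number of $j$ with $a_j=d-1$, and call the other $n-\nu$ variables $Z_j$ \emph{free}. If $\nu>m$ then $Y^a\in\mathfrak a$. Suppose that $\nu\le m$. A square-free monomial of degree at most $m-\nu$ in the free variables omits at least $p$ of them. By induction on $h$, the square-free monomials of degree $h$ in the free variables therefore span all forms of degree $h$ in $Z$, modulo the linear forms, for $h\le m-\nu+1$. For $h=m-\nu+1$, their products with $Y^a$ lie in $\mathfrak a$. So the summand $Y^a\QQ[Z]$ contributes at most $\binom{p+m-\nu}{p}=\binom{n-\nu}{p}$ to the dimension of the quotient. Counting the pairs formed by $a$ and a set of $p$ free variables gives
\[
\dim\QQ[Y]/\mathfrak a\le\binom np(d-1)^pd^m\le N.
\]
Let $\mathcal B$ be a monomial basis of this quotient. Its elements have degree at most $n(d-1)+md\le2nd$.

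Now let $\zeta$ be a variable. Homogenize $\Cr_I$ with a new variable $X_0$, the differences in degree $d$ and the entries of the Jacobian matrix in degree $d-1$. Let $\mathcal A$ be the resulting graded quotient of $\K(\zeta)[X_0,T,Y]$. In each degree, the products $X_0^{a}T^{a'}b$ with $b\in\mathcal B$, together with the monomial multiples of the generators, span all forms when $\zeta=1$. So they do over $\K(\zeta)$. Thus $\mathcal B$ generates $\mathcal A$ over $\K(\zeta)[X_0,T]$, and the ideal has codimension at least $n$.

It follows that the ideal of minors has the largest possible codimension, $n-m$. If $m<n$, the quotient by the minors is then resolved by the Eagon--Northcott complex and is Cohen--Macaulay \cite[\S A2.6]{Eis}; if $m=n$ it is the polynomial ring. The $m$ differences form a regular sequence on this quotient. Hence the Hilbert series of $\mathcal A$ is determined by $n,m,d$. The same argument gives the same series at $\zeta=1$, where the ring is $(\QQ[Y]/\mathfrak a)[X_0,T]$. Therefore the generating set $\mathcal B$ is a basis of $\mathcal A$ over $\K(\zeta)[X_0,T]$. Setting $X_0=1$ proves the proposition.
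\end{proof}

\begin{notation}
Let $M_j$ be the matrix of multiplication by $Y_j$ in the basis $\mathcal B$, and put
\[
\chi_I(T,U,\Lambda)=\det(U\,\mathrm{Id}-\Lambda_1M_1-\dots-\Lambda_nM_n).
\]
In each term of the determinant the differences $\deg b-\deg b'$ cancel, so $\chi_I$ has total degree at most $N$ in $(T,U)$. Clear the denominators, which lie in $\K[\zeta]$, and let $\bar\chi_I\in\K[T,U,\Lambda]$ be the coefficient of the lowest power of $\zeta$ that occurs.

Let $\mathcal L=\{(1,j,\dots,j^{n-1})\mid 0\le j\le nN^2\}$. For $\lambda\in\mathcal L$ and $1\le\mu\le N$, put $\Theta=\partial_U^{\mu-1}\bar\chi_I$ and
\begin{equation}\label{desc}
f=\Theta(T,U,\lambda),\quad g_0=\partial_Uf,\quad g_1=Tg_0,\quad g_{j+1}=-\partial_{\Lambda_j}\Theta(T,U,\lambda).
\end{equation}
All these polynomials have total degree at most $N$. The formulas are those of a rational univariate representation; compare \cite{Rou}.
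\end{notation}

\begin{proposition}\label{limit}
Let $y\in E_\sigma$ be a zero of $\Cr_I(\eps,Y)$, and let $z=\lim_\zeta y$. Then $\bar\chi_I(\eps,\Lambda\cdot z,\Lambda)=0$ identically in $\Lambda$. For some $\lambda\in\mathcal L$ and $\mu\le N$, the element $u=\lambda\cdot z$ is a simple root of $f(\eps,U)$, and
\[
(\eps,z)=\big(g_1(\eps,u),\dots,g_k(\eps,u)\big)/g_0(\eps,u).
\]
In particular $z\in\R\la\eps\ra^n$, and so $z\in S_\sigma$.
\end{proposition}

\begin{proof}
By Stickelberger's theorem \cite[Chapter 4]{BPR}, $\chi_I(\eps,U,\Lambda)$ is the product of the forms $U-\Lambda\cdot w$, where $w$ runs over the zeros of $\Cr_I(\eps,Y)$ in the algebraic closure, with multiplicities. Gauss's lemma for the $\zeta$-adic valuation gives
\[
\bar\chi_I(\eps,U,\Lambda)=c\prod_{w\text{ unbounded}}(\Lambda\cdot w')\prod_{w\text{ bounded}}(U-\Lambda\cdot\lim\nolimits_\zeta w),
\]
where $c\neq0$, and $w'\neq0$ is the coefficient of the lowest power of $\zeta$ in $w$. This proves the first assertion.

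A non-zero vector is orthogonal to at most $n-1$ elements of $\mathcal L$. So some $\lambda\in\mathcal L$ is orthogonal to no $w'$ and to no non-zero vector $z-\lim_\zeta w$. Let $\mu$ be the multiplicity of the factor $U-\Lambda\cdot z$. Then $\Theta(\eps,\Lambda\cdot z,\Lambda)=0$ identically, while $g_0(\eps,u)\neq0$. Differentiating the identity with respect to $\Lambda_j$ gives $z_jg_0(\eps,u)=g_{j+1}(\eps,u)$. Finally, $u\in\R\la\eps,\delta\ra$ is algebraic over the real closed field $\R\la\eps\ra$, so it belongs to it. Proposition~\ref{crit}(a) now gives $z\in S_\sigma$.
\end{proof}

\begin{algo}[Paths attached to a set of constraints]\label{alg}\mbox{}

\noindent\textbf{Input:} $\mathcal P$, a face, and a non-empty set $I$ of at most $k$ indices.

\noindent\textbf{Output:} descriptions of total degree at most $N$ of paths $\varphi$ starting at $0$, with the signs of $\mathcal P$ along each. The points $\varphi(\eps)$ include all the points $(\eps,z)$ of Proposition~\ref{limit}.

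\noindent\textbf{Complexity:} $s\,d^{O(k)}$ operations in $\K$.

\noindent\textbf{Procedure:}
\begin{enumerate}[1.]
\item Compute $\mathcal B$ and $M_1,\dots,M_n$.
\item For each $\lambda\in\mathcal L$, compute $\chi_I$ and the $\partial_{\Lambda_j}\chi_I$ at $\Lambda=\lambda$, and clear a common denominator. From each of them extract the coefficient of the lowest power of $\zeta$ that occurs in the first.
\item For $1\le\mu\le N$, form the polynomials \eqref{desc}, using these coefficients for $\bar\chi_I$ and its derivatives. Discard the cases where $f=0$.
\item At each root of $f(\eps,U)$ in $\R\la\eps\ra$, compute the Thom encoding and the signs of $g_0$ and of all $g_0^{2d}Q_i(g_1/g_0,\dots,g_k/g_0)$. Output the description if $g_0\neq0$ and the point lies on the face.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of correctness]
The degree bound holds for every tuple formed in Step 3. A point accepted in Step 4 is the germ of a semi-algebraic map $\varphi$ with $\|\varphi(t)\|_\infty=t$, and the signs computed at $\eps$ hold for all small $t>0$. So we obtain a description of a path starting at $0$. For the $\lambda$ of Proposition~\ref{limit} we have $\bar\chi_I(T,U,\lambda)\neq0$. Step 2 then extracts the power of $\zeta$ that defines $\bar\chi_I$, and the point $(\eps,z)$ is found.
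\end{proof}

\begin{proof}[Complexity analysis]
The polynomials in $(T,Y)$ of degree at most $2nd+1$ form a space of dimension $d^{O(k)}$. Linear algebra at $\zeta=1$ gives $\mathcal B$, and a basis of this space made of products $T^ab$ and monomial multiples of elements of $\Cr_I$. The same family is a basis over $\K(\zeta)$. Cramer's rule then gives the $M_j$, with a common denominator and with degrees $d^{O(k)}$ in $\zeta$.

Step 2 evaluates $d^{O(k)}$ determinants of size at most $N$. They involve only $\zeta$, $T$, $U$ and one $\Lambda_j$ at a time, so each costs $d^{O(k)}$ by interpolation. Step 4 consists of $d^{O(k)}$ univariate sign determinations over $\K[\eps]$, each of cost $s\,d^{O(k)}$ \cite[Algorithm 10.13]{BPR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{little}]
Run Algorithm~\ref{alg} for every face and every $I$. The number of calls is at most $2k\sum_{j\le k}\binom{4s+2n}{j}\le s^k2^{O(k)}$.

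Let $C$ be a component of $S_\sigma$, let $y_0\in C$, and let $E$ be the component of $E_\sigma$ containing $y_0$. The limit of a bounded semi-algebraically connected set is semi-algebraically connected \cite[Chapter 12]{BPR}. By Proposition~\ref{crit}(a), $\lim_\zeta E$ therefore lies in $\Ext(C,\R\la\eps,\delta\ra)$. By Proposition~\ref{crit}(b), $E$ contains a zero $y$ of some $\Cr_I(\eps,Y)$. Its limit lies in $C$ by Proposition~\ref{limit}, and the algorithm finds it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $x\in S$, take the constant path. Otherwise $S$ meets the boundary of every sufficiently small cube centred at $x$. So on some face $S_\sigma\neq\emptyset$ for some $\sigma$ whose realization lies in $S$, and Theorem~\ref{little} gives the path.

To save a factor $s$, we find a suitable $I$ before calling Algorithm~\ref{alg}. For $s'$ polynomials of degree at most $d$ in $n$ variables, the realizable sign conditions and a point in each can be computed with $s'\sum_{j\le n}\binom{s'}{j}d^{O(n)}$ operations \cite[Theorem 13.22]{BPR}. For $s'=O(s+k)$ this is $s^kd^{O(k)}$, and our three infinitesimals only add a factor $d^{O(k)}$.

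One such computation on each face gives $\sigma$ and a point $y_0\in S_\sigma\subset E_\sigma$. Comparing the values $G_i(\eps,y_0)$ gives an index $i_0\in I(y_0)$. Next compute the realizable sign conditions of
\[
G_i-G_{i_0}\quad(i\in J_\sigma),\qquad G_{i_0}-\delta\zeta,\qquad 2\eps\pm Y_j\quad(1\le j\le n)
\]
at $T=\eps$. They list all the sets $I(y)$, $y\in E_\sigma$, that contain $i_0$. A largest one can serve as $I^*$ in Proposition~\ref{crit}(b), with $E=E_\sigma$. A single call to Algorithm~\ref{alg} now produces a path with sign condition $\sigma$.
\end{proof}

\section{Proving Theorem \ref{lower}}

In this section varieties are complex, and \emph{general} means outside a proper Zariski closed set. General parameters can be found in any non-empty Euclidean open set of real parameters.

The degree of a non-constant element $\phi$ of a function field $L$ of one variable over $\CC$ is $[L:\CC(\phi)]$, which is its number of poles. The \emph{gonality} $\gon(L)$ is the least such degree. If $L\subset L'$ then $\gon(L)\le\gon(L')$. Indeed, for non-constant $\phi\in L'$, some coefficient of its characteristic polynomial over $L$ is non-constant, and this coefficient has no more poles than $\phi$.

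\begin{definition}
An \emph{isolated branch} in $n$ unknowns consists of a finite set $\mathcal Q\subset\RR[T,Y_1,\dots,Y_n]$ and a germ $y:(\RR,t_1)\to\RR^n$, analytic and algebraic, such that near $(t_1,y(t_1))$ the real zero set of $\mathcal Q$ is the graph of $y$. Its \emph{field} is $L=\CC(T,y)$, and its \emph{number of sheets} is $[L:\CC(T)]$.
\end{definition}

Moving $t_1$ slightly preserves this property.

\begin{lemma}\label{gon}
Given an isolated branch with field $L$, put $S=\{\mathcal Q=0,\ T>t_1\}$ and $x=(t_1,y(t_1))$. For every path from $x$ into $S$, the Zariski closure of the image has degree at least $[L:\CC(T)]\ge\gon(L)$, and every description satisfies $d_T,d_U\ge\gon(L)$.
\end{lemma}

\begin{proof}
The path $\varphi$ begins by running along the graph. This proves the first assertion and shows that $\CC(\varphi(\eps))\cong L$. Given a description, put $u=u(\eps)$. The field $L'=\CC(\eps,u)$ contains a copy of $L$, and $[L':\CC(\eps)]\le d_U$. If $u$ is not constant, then also $[L':\CC(u)]\le d_T$. If $u$ is constant, then $\gon(L)=1$, and $d_T\ge1$ because $\varphi$ is not constant.
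\end{proof}

We first construct branches with many sheets, with no control of the degree in $T$. We then make this degree negligible, and pass from sheets to gonality.

\subsection{Polynomials with prescribed critical values}

Fix $e\ge3$ and put $q=e-2$. We need an irreducible family of polynomials of degree $e$ with $q$ constant critical values, each of which is a local minimum for one real member and a local maximum for another. For $w=(\kappa_0,\kappa_1,\kappa_2,u_1,\dots,u_q)\in\CC^{q+3}$ put
\[
F_w(X)=\kappa_0+\int_0^X(\kappa_1+\kappa_2t)\prod_{j=1}^q(t-u_j)\,dt.
\]

\begin{lemma}\label{family}
There are distinct reals $c_1,\dots,c_q$, and a finite set $\Xi$ containing them, with the following properties.
\begin{enumerate}[(a)]
\item The variety $W=\{w\mid\kappa_2\neq0,\ F_w(u_j)=c_j\text{ for all }j\}$ is smooth and irreducible, of dimension $3$. For $v\notin\Xi$, the variety $W_v=\{(w,X)\in W\times\CC\mid F_w(X)=v\}$ is irreducible.
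\item For each $j$, the function $F_w''(u_j)$ takes both signs on $W(\RR)$.
\item For each real $v\notin\Xi$ there is $w\in W(\RR)$ such that $F_w-v$ has $e$ distinct roots, at least one of them real.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map $\Psi:\CC^{q+4}\to\CC^{q+1}$ given by
\[
\Psi(w,X)=(F_w(u_1),\dots,F_w(u_q),F_w(X)).
\]
Its restrictions to $\kappa=(0,0,1)$ and to $\kappa=(0,1,0)$ are homogeneous in $(u,X)$, of degrees $e$ and $e-1$. Both vanish only at the origin. Indeed, at a zero every critical point of $F_w$ is a root, so $F_w$ has only one root, and this root is $0$. The two restrictions are therefore finite maps, of degrees $e^{q+1}$ and $(e-1)^{q+1}$.

Let $\mathcal R$ be the integral closure of $\CC[\Psi]$ in $\CC(w,X)$. It lies in $\CC[w,X]$. Each restriction is injective on $\CC[\Psi]$, hence on the integral extension $\mathcal R$. So the degree of the fraction field of $\mathcal R$ over $\CC(\Psi)$ divides two coprime numbers, and equals $1$. Thus $\CC(\Psi)$ is algebraically closed in $\CC(w,X)$, and the general fibre of $\Psi$ is irreducible.

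Take $c\in\RR^q$ general. Then $W_v$ is irreducible for all but finitely many $v$, and so is its image $W$. By Sard's theorem, $W$ is smooth of dimension $3$. It is non-empty by what follows.

By a theorem of Davis \cite{Dav}, any sequence of $e-1$ reals which alternately rises and falls is the sequence of critical values, read from left to right, of a real polynomial of degree $e$ with $e-1$ distinct real critical points. Start the sequence with $c_j$, continue with a number $c_0$ of very large absolute value, and arrange the remaining $c_i$ so that the sequence alternates. The polynomial is $F_w$ for some $w\in W(\RR)$, and $F_w''(u_j)$ has the sign of $c_0$. This proves (b). For (c), choose $c_0$ so that $v$ lies strictly between $c_j$ and $c_0$.
\end{proof}

\subsection{Branches with many sheets}

As in Chmutov's hypersurfaces with many nodes \cite{Chm}, we add polynomials with prescribed critical values in separate variables. We then use restriction of scalars to make the resulting singular points conjugate, while keeping one of them isolated among the real points.

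We need Bertini's theorem in the following form \cite[\S6]{Jou}. If $Z$ is irreducible and the image of a morphism $Z\to\CC^m$ has dimension $\nu\ge1$, then the preimage of a general affine subspace of codimension $\nu-1$ is irreducible, and it is smooth if $Z$ is.

\begin{proposition}\label{sheets}
Let $e\ge3$ and $1\le\rho<2e-2$. For some $n$ there is an isolated branch in $n$ unknowns, with equations of degree at most $e$ in $Y$, which has at least $\rho^n$ sheets.
\end{proposition}

\begin{proof}
Since $\sum_p\binom rpq^pe^{r-p}=(2e-2)^r$, we can fix $r$ and $p$ such that
\begin{equation}\label{choice}
Me^{r-p}>\rho^r,\qquad\text{where } M=\binom rpq^p.
\end{equation}

\emph{Step 1: types.}
Choose a general affine subspace $\Pi\subset\RR^r$ of dimension $p$ and a general linear form $\ell$. For each set $J$ of $p$ indices, the coordinates $V_l$, $l\in J$, are affine coordinates on $\Pi$, and the coefficients $\mu_{J,l}$ of $\ell|_\Pi$ in these coordinates are non-zero.

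A \emph{type} is a pair $\alpha=(J,j)$, where $j$ is a map from $J$ to $\{1,\dots,q\}$. There are $M$ types. Let $v^\alpha\in\Pi$ be the point with $v^\alpha_l=c_{j(l)}$ for $l\in J$. Then
\begin{equation}\label{linear}
\ell(V)-\ell(v^\alpha)=\sum_{l\in J}\mu_{J,l}(V_l-c_{j(l)})\qquad(V\in\Pi).
\end{equation}
For $l\notin J$, translating $\Pi$ along the $l$-th axis changes $v_l^\alpha$ by the same amount. After a general translation we thus have $v^\alpha_l\notin\Xi$ for all $\alpha$ and all $l\notin J$. In particular the points $v^\alpha$ are distinct.

For $\theta=(w_1,\dots,w_r)\in W^r$ and $X\in\CC^r$, put $\mathbf F_\theta(X)=(F_{w_l}(X_l))_{1\le l\le r}$. Let $\mathcal W_\alpha$ be the variety of pairs $(\theta,X)$ such that
\[
X_l=u_{j(l)}(w_l)\quad(l\in J),\qquad F_{w_l}(X_l)=v^\alpha_l\quad(l\notin J).
\]
On it, $\mathbf F_\theta(X)=v^\alpha$. By Lemma~\ref{family}, $\mathcal W_\alpha$ is a product of irreducible varieties, and is finite of degree $e^{r-p}$ over $W^r$. Call a real point of $\mathcal W_\alpha$ \emph{good} if
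\begin{equation}\label{good}
\mu_{J,l}F_{w_l}''(X_l)>0\quad(l\in J),\qquad F_{w_l}'(X_l)\neq0\quad(l\notin J).
\end{equation}
By Lemma~\ref{family}(b,c), the good points project onto a non-empty open subset $U_\alpha$ of $W^r(\RR)$.

\emph{Step 2: a curve meeting all the $U_\alpha$.}
Pick distinct points, one in each $U_\alpha$. Choose $3r-1$ real polynomials that vanish at these points and have independent differentials on $W^r$ there. Their common zero set still meets every $U_\alpha$ after a small real perturbation of the coefficients. Take the perturbation general, and apply Bertini's theorem to $W^r$ and to each $\mathcal W_\alpha$, through a Veronese embedding of $W^r$. We get a smooth irreducible curve $\Gamma\subset W^r$, defined over $\RR$, which meets every $U_\alpha$, and whose preimage $\Gamma_\alpha\subset\mathcal W_\alpha$ is irreducible and has degree $e^{r-p}$ over $\Gamma$. Let $g$ be the genus of the smooth projective model of $\Gamma$.

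\emph{Step 3: a moving divisor.}
Let $b=Mb'\ge2g+2$. Choose types $\alpha(1),\dots,\alpha(b)$, each type occurring $b'$ times, and distinct points $p_i\in\Gamma\cap U_{\alpha(i)}$. The divisor $\sum p_i$ is very ample, and its complete linear system has dimension $b-g$. Let $a=(a_1,\dots,a_{b-g})$ be real affine coordinates on this system, centred at $\sum p_i$.

For $a$ near $0$ the corresponding divisor is $\sum\theta_i(a)$, with $\theta_i(0)=p_i$. Lift $\theta_i(a)$ to a point $(\theta_i(a),x^i(a))\in\Gamma_{\alpha(i)}$ which is good at $a=0$. The germs $\theta_i$ and $x^i$ are analytic, algebraic over $\CC(a)$, and real for real $a$. The monodromy group of the hyperplane sections of an irreducible projective curve is the full symmetric group \cite[Chapter III, \S1]{ACGH}. So $\CC(a,\theta)/\CC(a)$ is Galois, and its group is the group $\mathfrak S_b$ of all permutations of the $\theta_i$.

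We claim that
\begin{equation}\label{roots}
[\CC(a,\theta,x):\CC(a,\theta)]\ge e^{(r-p)(b-g)}/g!.
\end{equation}
The divisor determines $a$, so some $b-g$ of the $\theta_i$ are independent generic points of $\Gamma$. By symmetry, $\theta_1,\dots,\theta_{b-g}$ are. They lie on only one divisor of the system. Hence the field $K_0=\CC(\theta_1,\dots,\theta_{b-g})$ contains $a$, and $[\CC(a,\theta):K_0]\le g!$. On the other hand, $(\theta_i,x^i)_{i\le b-g}$ is a generic point of the irreducible variety $\prod_{i\le b-g}\Gamma_{\alpha(i)}$, so it has degree $e^{(r-p)(b-g)}$ over $K_0$. This proves \eqref{roots}.

\emph{Step 4: the equations.}
Let $\pi$ be a real linear function taking distinct values at the $p_i$. Take $n=rb$ unknowns, grouped into vectors $Y^0,\dots,Y^{b-1}$ of length $r$, and put
\[
X^i=\sum_{\nu=0}^{b-1}\pi(\theta_i)^\nu\,Y^\nu\qquad(1\le i\le b).
\]
For $a$ near $0$ this is an invertible change of variables. Let $y(a)$ be the value of $Y$ for which $X^i=x^i(a)$ for all $i$. Let $\omega_1,\dots,\omega_{r-p}$ be real affine equations of $\Pi$, and consider the system
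\begin{align}
\sum_{i=1}^b\pi(\theta_i)^\nu\,\omega_m(\mathbf F_{\theta_i}(X^i))&=0\qquad(0\le\nu<b,\ 1\le m\le r-p),\label{sysa}\\
\sum_{i=1}^b\ell(\mathbf F_{\theta_i}(X^i))&=\sum_{i=1}^b\ell(v^{\alpha(i)}).\label{sysb}
\end{align}
These equations have degree at most $e$ in $Y$. Their left sides are symmetric in the $\theta_i$ and their right sides are real constants. So their coefficients lie in $\RR(a)$.

We check that the real solutions near $(0,y(0))$ are exactly the points $(a,y(a))$. The Vandermonde matrix is invertible, so \eqref{sysa} says that $\mathbf F_{\theta_i}(X^i)\in\Pi$ for every $i$. By \eqref{linear}, equation \eqref{sysb} then says that the terms
\[
\mu_{J,l}\big(\mathbf F_{\theta_i}(X^i)_l-c_{j(l)}\big),\qquad 1\le i\le b,\quad (J,j)=\alpha(i),\quad l\in J,
\]
have sum zero. By \eqref{good}, each term is a strictly convex function of $X^i_l$ on a neighbourhood of $x^i_l(0)$ independent of $a$. It vanishes, with its derivative, at $x^i_l(a)$. So the sum is zero if and only if $X^i_l=x^i_l(a)$ for all these $i$ and $l$. In that case $\mathbf F_{\theta_i}(X^i)=v^{\alpha(i)}$, and the second condition in \eqref{good} determines the remaining coordinates.

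\emph{Step 5: counting conjugates.}
We have $\CC(a,\theta,y)=\CC(a,\theta,x)$. This field is Galois over $\CC(a,y)$, with group a subgroup of $\mathfrak S_b$. Suppose that an element of this subgroup sends $\theta_i$ to $\theta_{i'}$. Since it fixes $y$, it sends $x^i$ to $x^{i'}$. It therefore sends the constant $\mathbf F_{\theta_i}(x^i)=v^{\alpha(i)}$ to $v^{\alpha(i')}$, and so $\alpha(i)=\alpha(i')$. The subgroup thus has order at most $(b'!)^M$. With \eqref{roots} we obtain
\[
D:=[\CC(a,y):\CC(a)]\ \ge\ \frac{b!}{(b'!)^M}\cdot\frac{e^{(r-p)(b-g)}}{g!}.
\]
As $b'\to\infty$, the $b$-th root of the right side tends to $Me^{r-p}$. By \eqref{choice}, we can fix $b'$ so that $D\ge\rho^{rb}=\rho^n$.

Finally, restrict to a general real line $a=a^0+Ta^1$ with $a^0$ near $0$, and clear the denominators, which do not vanish at $a^0$. This gives an isolated branch at $T=0$. Bertini's theorem, applied to the projection from the Zariski closure of the graph of $y$ to $\CC^{b-g}$, shows that this branch has $D$ sheets.
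\end{proof}

\subsection{From sheets to gonality}

We use a classical argument (compare \cite[\S V.1]{FK}).

\begin{lemma}\label{fixed}
Let $L'/L$ be a finite Galois extension of function fields of one variable over $\CC$. Suppose that its group is generated by elements each of which fixes at least $m$ places. Then
\[
\gon(L')\ge\min\big([L':L]\,\gon(L),\ m/2\big).
\]
\end{lemma}

\begin{proof}
Let $\phi\in L'$ be non-constant. If $\phi\in L$, the first bound applies. Otherwise $\gamma\phi\neq\phi$ for one of the generators $\gamma$. After a M\"obius transformation, $\phi$ is finite at the fixed places of $\gamma$. Then $\gamma\phi-\phi$ has at least $m$ zeros and at most $2\deg\phi$ poles.
\end{proof}

\begin{proposition}\label{copies}
Let $e\ge3$ and $1\le\rho<2e-2$. There are $e_0\ge1$ and $c>0$ such that, for every $n'\ge1$, there is an isolated branch in $n'$ unknowns, with equations of degree at most $e_0$ in $T$ and at most $e$ in $Y$, whose field has gonality at least $c\rho^{n'}$.
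\end{proposition}

\begin{proof}
Take the branch $(\mathcal Q,y)$ of Proposition~\ref{sheets}, with $n$ unknowns and $D\ge\rho^n$ sheets, and let $e_0\ge1$ bound the degrees in $T$. Let $G$ be the group of the Galois closure of its field over $\CC(T)$, and let $\Sigma\subset\CC$ be the set of finite branch points. Put $B=\lfloor n'/n\rfloor$. Choose small reals $\tau_1,\dots,\tau_B$ such that the sets $\Sigma-\tau_\beta$ are disjoint. Take the systems $\mathcal Q(T+\tau_\beta,\cdot)$ in $B$ separate groups of unknowns, and set the remaining unknowns equal to zero. This is an isolated branch. Call its field $L$.

Let $\Omega$ be the compositum of the $B$ translated Galois closures. The field $\CC(T)$ has no non-trivial finite extension unramified at all finite places. Hence each of these closures meets the compositum of the others in $\CC(T)$. So $\Omega/\CC(T)$ has group $G^B$, and $[L:\CC(T)]=D^B$. For the same reason, $G^B$ is generated by the stabilizers of the places at which $T$ is finite.

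Each such stabilizer lies in a single factor $G$, since the branch sets are disjoint. It commutes with the other factors, so it also fixes the $|G|^{B-1}$ distinct translates of its place under them. Lemma~\ref{fixed} gives $\gon(\Omega)\ge|G|^{B-1}/2$. Therefore
\[
\gon(L)\ge\frac{\gon(\Omega)}{[\Omega:L]}\ge\frac{D^B}{2|G|}\ge\frac{\rho^{n'}}{2|G|D}.\qedhere
\]
\end{proof}

\begin{proposition}\label{kummer}
Consider an isolated branch in $n$ unknowns, with field $L$ and with equations of degree at most $e_0$ in $T$ and at most $e$ in $Y$. For each $h\ge2$ there is an isolated branch in $n$ unknowns, with equations of total degree at most $e_0+eh$, whose field $L'$ satisfies $[L':L]=h^n$ and $\gon(L')\ge\frac12h^n\gon(L)$.
\end{proposition}

\begin{proof}
Put $\psi_j=y_j+\beta_jT^h+\gamma_j$. For general real $\beta_j$ there is no cancellation at the poles of $T$, so $\deg\psi_j\ge h[L:\CC(T)]\ge h\,\gon(L)$. Choose the $\gamma_j$ successively, general and large. Then $\psi_j(t_1)>0$, and the zeros of $\psi_j$ are simple and are neither zeros nor poles of the other $\psi_l$.

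Substitute $Y_j=Z_j^h-\beta_jT^h-\gamma_j$ in the equations. Near the point with $Z_j=\psi_j(t_1)^{1/h}$ this is a local diffeomorphism, so we get an isolated branch with field $L'=L(\psi_1^{1/h},\dots,\psi_n^{1/h})$. By Kummer theory, $L'/L$ has group $(\mathbb Z/h)^n$, and the $j$-th factor fixes all $h^{n-1}$ places over each zero of $\psi_j$. It thus fixes at least $h^n\gon(L)$ places, and Lemma~\ref{fixed} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma~\ref{gon}, it suffices to find an isolated branch in $k-1$ unknowns, with equations of total degree at most $d$, whose field has gonality at least $N_0$.

(a) Apply Proposition~\ref{kummer} to the branch $Y=0$, with $e_0=0$, $e=1$ and $h=d$.

(b) Fix $e>4/\eta$, so that $\rho=(2-\eta/2)e<2e-2$. Apply Proposition~\ref{copies} with $n'=k-1$, and then Proposition~\ref{kummer} with $h=\lfloor(d-e_0)/e\rfloor$. The gonality is at least
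\[
\frac c2\big((2-\eta/2)(d-e_0-e)\big)^{k-1}.
\]
Since $c,e,e_0$ depend only on $\eta$, this exceeds $((2-\eta)d)^{k-1}$ when $k$ and $d$ are both large.

(c) Apply Proposition~\ref{copies} with $e=d-1$, $\rho=2d-4-\eta/2$ and $n'=k-e_0$. Put $T_1=T$, and add unknowns $T_2,\dots,T_{e_0}$ with equations $T_{j+1}=TT_j$. Replace each power $T^j$ in the original equations by $T_j$. The total degree is now at most $e+1=d$, and the field is unchanged. Its gonality is at least $c\rho^{k-e_0}$, which exceeds $N_0$ for large $k$.
\end{proof}

\section{Consequences}

\subsection{The degree of the curve containing the path}

Zariski closures are taken over the algebraic closure $\mathrm C$ of $\R$. The following result replaces the bound $O(d)^{4k+3}$ of \cite[Theorem 4]{BR}.

\begin{theorem}[Degree of the Zariski closure]\label{zariski}
Let $S\subset\R^k$ be described by polynomials of degree at most $d$, and let $x\in\bar S$. There is a path from $x$ into $S$ which has a description of total degree at most $N$, and whose image has a Zariski closure of degree at most $N$.
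\end{theorem}

\begin{proof}
We may assume that $x\notin S$. Take the path with germ $(\eps,z)$ given by Propositions~\ref{crit} and~\ref{limit}. For small $t_0$, the Zariski closure of its image is an irreducible curve with function field $L=\mathrm C(\eps,z)$. Let $(\lambda_0,\lambda)\in\mathrm C^k$ be general, and put $w=\lambda_0\eps+\lambda\cdot z$. The degree of the curve is $[L:\mathrm C(w)]$, and $L=\mathrm C(w,\eps)$ by the primitive element theorem. The polynomial $\bar\chi_I(T,w-\lambda_0T,\lambda)\in\mathrm C(w)[T]$ is non-zero, has degree at most $N$, and vanishes at $\eps$.
\end{proof}

Let $\Delta(k,d)$ be the least integer which bounds the degree of the Zariski closure of some path from $x$ into $S$, for all such $S\subset\RR^k$ and all $x\in\bar S$. The branch used for Theorem~\ref{lower}(a) has $d^{k-1}$ sheets. Lemma~\ref{gon} and Theorems~\ref{lower} and~\ref{zariski} therefore give
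\[
d^{k-1}\le\Delta(k,d)\le(2d-1)^{k-1},\qquad
\lim_{\min(k,d)\to\infty}\frac{\Delta(k,d)^{1/(k-1)}}{d}=2.
\]
For each fixed $d\ge5$, the ratio of $\Delta(k,d)$ to the B\'ezout number $d^{k-1}$ grows exponentially with $k$.

\subsection{Paths going to infinity}

The question in \cite{JK} arose from the study of asymptotic critical values, where the path has to go to infinity. The same bound holds in this setting.

\begin{theorem}[Curve selection at infinity]
If $S\subset\R^k$ is unbounded and is described by polynomials of degree at most $d$, then there is a continuous semi-algebraic map $\varphi:(0,t_0)\to S$, with $\|\varphi(t)\|\to\infty$ as $t\to0$, whose image lies on a curve of degree at most $N$.
\end{theorem}

\begin{proof}
After permuting the coordinates and changing a sign, we may assume that $S\cap\{T>0,\ \|Y\|_\infty\le T\}$ is unbounded. The projective involution $(T,Y)\mapsto(1/T,Y/T)$ sends this set to a set $S'$ described by linear polynomials and by the polynomials $T^dP(1/T,Y/T)$, which have degree at most $d$. The closure of $S'$ contains a point with $T=0$. Apply Theorem~\ref{zariski} at this point and transform back; projective transformations preserve the degree of a curve.
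\end{proof}

\end{document}
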